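\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{defn}[theo]{Definition}
\newtheorem{remark}[theo]{Remark}
\newtheorem{example}[theo]{Example}
\newcommand{\UC}{{\rm UltConj}}
\newcommand{\MR}{{\rm MinRad}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Long Homotopy Lemma in Length Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the long homotopy lemma of Shankar and Sormani for locally compact geodesic spaces. Its one geometric step is a Gauss lemma, proved by taking a shortest path in the space of geodesics. We also give a direct proof of their injectivity radius estimate. An appendix shows that local compactness, which their proof uses but their statement omits, cannot be dropped.
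\end{abstract}

\section*{Introduction}

On a Riemannian manifold the exponential map is a local diffeomorphism up to the conjugate radius, and the Gauss lemma allows one to lift any curve shorter than that radius to the tangent space. Klingenberg deduced that a short closed geodesic cannot be contracted through short loops. Accounts of this lifting method are given by Cheeger--Gromoll \cite{CG} and Abresch--Meyer \cite{AM}.

A geodesic space has no exponential map and no first variation formula. Alexander--Bishop \cite{AB} replaced the tangent space by the space of geodesics leaving a point, which they controlled by a convexity hypothesis. Shankar--Sormani \cite{SS} introduced ultimate conjugate points, whose definition involves no curvature bound, and extended Klingenberg's lemma as follows: {\em in a locally compact geodesic space $X$, every null homotopy of a nontrivial closed geodesic contains a loop of length at least $2\,\UC(X)$}. Their proof, the only one we know in this generality, first develops a theory of continuous families of geodesics. It then builds fans along curves, estimates their lengths using bands, and assembles the fans over a square.

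In Section~\ref{sectgeod} we recall the definitions and note that, below the conjugate radius, they say that the endpoint map is a local homeomorphism. In Section~\ref{sectlong} we prove the long homotopy lemma (Theorem~\ref{long}). The metric we put on the space of geodesics is that of \cite{AB}, and the concluding open and closed argument is the classical one. Our contribution is the proof of the Gauss lemma which connects them (Lemma~\ref{gauss}). A shortest path in the space of geodesics projects to a geodesic, and uniqueness of lifts then identifies the path. No estimate is needed, and the separate continuation arguments for families, fans and squares reduce to uniqueness of lifts as well.

In Section~\ref{sectinj} we prove the other extension of Klingenberg's work in \cite{SS}, the injectivity radius estimate (Theorem~\ref{inj}).

One hypothesis calls for comment. Theorem 6.2 of \cite{SS} is stated for locally minimizing geodesic spaces, while the results it rests on (6.4--6.7 there) assume the space to be locally compact and locally uniformly minimizing. We assume local compactness and neither minimizing condition. Appendix~\ref{app} shows that {\em without local compactness the statement is false, even when both minimizing conditions hold}. Nothing else in the paper depends on the appendix.

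\section{Geodesics and Conjugate Points}\label{sectgeod}

We follow the conventions of \cite{SS}. A {\em geodesic space} $X$ is a complete metric space in which any two points are joined by a curve whose length is their distance. If $X$ is locally compact, its closed balls are compact by the Hopf--Rinow theorem \cite[I.3.7]{BH}. A {\em geodesic} is a locally minimizing curve of constant speed, and a {\em closed geodesic} is one defined on a circle. The geodesics $\gamma:[0,1]\to X$ form a metric space $\Gamma$ with
\[
d_\Gamma(\gamma,\sigma)=\sup_t d(\gamma(t),\sigma(t))+|L(\gamma)-L(\sigma)|,
\]
where $L$ is length. We write $o_p\in\Gamma$ for the constant geodesic at $p$, and $\gamma^t(s)=\gamma(ts)$ for the initial segments of $\gamma$. The path $t\mapsto\gamma^t$ is continuous in $\Gamma$. We call it the {\em radial path} of $\gamma$.

\begin{defn}[Shankar--Sormani]
Let $\gamma\in\Gamma$ run from $p$ to $q$. Its endpoints are {\em symmetric conjugate} if there are geodesics $\gamma_i\ne\sigma_i$, having the same endpoints for each $i$, with $\gamma_i\to\gamma$ and $\sigma_i\to\gamma$. They are {\em unreachable conjugate} if, for some $p_i\to p$ and $q_i\to q$, no sequence of geodesics from $p_i$ to $q_i$ converges to $\gamma$. In either case they are {\em ultimate conjugate}. The infimum of the lengths of such $\gamma$ is denoted $\UC(X)\in[0,\infty]$.
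\end{defn}

\begin{lemma}\label{homeo}
On $G=\{\gamma\in\Gamma: L(\gamma)<\UC(X)\}$, the endpoint map
\[
e:G\to X\times X,\qquad e(\gamma)=(\gamma(0),\gamma(1)),
\]
is a local homeomorphism.
\end{lemma}

\begin{proof}
The set $G$ is open in $\Gamma$ and $e$ is continuous. The absence of symmetric conjugate points says that $e$ is injective near each $\gamma\in G$. The absence of unreachable ones says that every sequence converging to $e(\gamma)$ lifts to a sequence converging to $\gamma$, so $e$ is open.
\end{proof}

A space is {\em locally uniformly minimizing} if each point has a neighborhood in which all geodesics below some fixed positive length minimize. This is automatic when $\UC(X)>0$. Indeed $e$ is then injective near $o_p$, so a short geodesic near $p$ equals any minimizing geodesic with the same endpoints.

\begin{lemma}\label{compact}
Let $X$ be a locally compact, locally uniformly minimizing geodesic space. For $r<\infty$, the geodesics of length at most $r$ which start in a given compact set form a compact subset of $\Gamma$.
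\end{lemma}

\begin{proof}
These curves are $r$-Lipschitz and lie in a compact ball. By the Lebesgue number lemma there is $\eps>0$ such that they all minimize on parameter intervals of length $\eps$. By Arzel\`a--Ascoli, any sequence of them has a subsequence with $\gamma_i\to\gamma$ uniformly and $L(\gamma_i)\to\ell$. Then $d(\gamma(s),\gamma(t))=\ell|s-t|$ for $|s-t|\le\eps$, so $\gamma$ is a geodesic of length $\ell$.
\end{proof}

\section{The Long Homotopy Lemma}\label{sectlong}

\begin{theo}[Long Homotopy Lemma]\label{long}
Let $X$ be a locally compact geodesic space, and let $c$ be a nontrivial closed geodesic with $L(c)<2\,\UC(X)$. Then every null homotopy of $c$ contains a loop of length at least $2\,\UC(X)$.
\end{theo}

Throughout this section $X$ is locally compact and $R=\UC(X)>0$. We will use {\em uniqueness of lifts}: for a local homeomorphism with Hausdorff domain, two lifts of a path which agree at one time agree at all times, since the set where they agree is open and closed.

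Fix $p\in X$ and let $G_p=\{\gamma\in G:\gamma(0)=p\}$. By Lemma~\ref{homeo} the map $\pi:G_p\to X$, $\pi(\gamma)=\gamma(1)$, is a local homeomorphism. Define the length of a path in $G_p$ to be the length of its projection. For example, the radial path of $\gamma$ is a lift of $\gamma$ which joins $o_p$ to $\gamma$ and has length $L(\gamma)$. As for any local homeomorphism from a Hausdorff space to a length space, the resulting length metric induces the given topology and makes $\pi$ a local isometry \cite[I.3.24--25]{BH}.

\begin{lemma}[Gauss Lemma]\label{gauss}
Every path in $G_p$ from $o_p$ to $\gamma$ has length at least $L(\gamma)$.
\end{lemma}

\begin{proof}
Let $r=L(\gamma)$ and consider all paths in $G_p$ from $o_p$ to the level set $\{L=r\}$. The radial path of $\gamma$ is one, of length $r$. When stopped at their first arrival, these paths lie in the compact set $\{L\le r\}$. So by Arzel\`a--Ascoli there is a shortest one, $\alpha:[0,1]\to G_p$, which we take to have constant speed.

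Since $\alpha$ is minimizing and $\pi$ is a local isometry, $\sigma=\pi\circ\alpha$ is a geodesic of length at most $r$. Both $\alpha$ and the radial path of $\sigma$ are lifts of $\sigma$ starting at $o_p$, so they coincide. Thus $\sigma=\alpha(1)$ lies in $\{L=r\}$, and the length of $\alpha$ is $L(\sigma)=r$.
\end{proof}

\begin{coro}\label{lift}
Every path $\beta:[0,a]\to X$ from $p$ of length less than $R$ lifts to a path in $G_p$ starting at $o_p$.
\end{coro}

\begin{proof}
A lift on $[0,b]$ with $b<a$ extends further, as $\pi$ is a local homeomorphism. A lift on $[0,b)$ has finite length, and by Lemma~\ref{gauss} it stays in the compact set $\{L\le L(\beta)\}$. It therefore converges and extends to $b$. So the maximal lift is defined on $[0,a]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{long}]
Suppose $H:[0,1]^2\to X$ is a homotopy of loops $c_t=H(\cdot,t)$, with $c_0$ constant, $c_1=c$, and $L(c_t)<2R$ for all $t$. Put
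\[
h(s,t)=(c_t(0),c_t(s)),\qquad o(t)=o_{c_t(0)}.
\]
Let $T$ be the set of $t$ for which $h(\cdot,t)$ has a lift under $e$ that begins and ends at $o(t)$. Clearly $0\in T$. We claim that $T$ is open and closed.

Fix $t_0$, and choose $a\in(0,1)$ dividing $c_{t_0}$ into two arcs shorter than $R$. By Corollary~\ref{lift}, $h(\cdot,t_0)$ has a lift on $[0,a]$ beginning at $o(t_0)$ and a lift on $[a,1]$ ending at $o(t_0)$. Subdivide these intervals so that on each piece the lift is $\phi\circ h$ for some local inverse $\phi$ of $e$. The same formulas make sense for $t$ in an interval $J$ which is a neighborhood of $t_0$ in $[0,1]$. By uniqueness of lifts along $J$, they fit together to give continuous lifts of $h$,
\[
A:[0,a]\times J\to G,\qquad B:[a,1]\times J\to G,\qquad A(0,t)=B(1,t)=o(t).
\]
By uniqueness in the $s$ direction, a point $t\in J$ lies in $T$ exactly when $A(a,t)=B(a,t)$. By uniqueness along $J$, this holds for all $t\in J$ or for none. This proves the claim, so $1\in T$.

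For $t_0=1$ we may take $a=1/2$. The two lifts are then given by the radial paths of the geodesics $s\mapsto c(s/2)$ and $s\mapsto c(1-s/2)$. Since $1\in T$, these geodesics are equal. So $c$ doubles back at $1/2$, which a nontrivial geodesic cannot do.
\end{proof}

Note that the loops $c_t$ were never reparametrized, and their lengths need not be continuous in $t$.

\begin{remark}\rm
Like the fans of \cite{SS}, our definitions allow constant geodesics. Excluding them would not change $\UC(X)$ when $X$ is locally compact and {\em locally minimizing}, meaning that minimizing geodesics are locally unique. To see this, suppose short nonconstant geodesics have no conjugate endpoints. If a short geodesic $\gamma$ near $p$ stopped minimizing at $t_0\in(0,1)$, the minimizing geodesics from $\gamma(0)$ to $\gamma(t)$ would converge to $\gamma^{t_0}$ as $t\downarrow t_0$, by compactness and uniqueness. The endpoints of $\gamma^{t_0}$ would then be symmetric conjugate. So short geodesics near $p$ are minimizing and unique, and $o_p$ has no conjugate endpoints either.
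\end{remark}

\section{The Injectivity Radius Estimate}\label{sectinj}

The {\em minimal radius} $\MR(X)$ is the infimum of the distances at which geodesics stop minimizing. Equivalently, it is the largest $r$ such that all geodesics of length at most $r$ minimize. The following is Theorem 8.3 of \cite{SS}, with ultimate conjugate points sharpened to symmetric ones. M\"ader-Baumdicker and Seidel \cite{MS} give an addendum to that theorem and a related Klingenberg lemma (their Lemma 4.10). The idea of cutting the corner of a smallest digon is Klingenberg's.

\begin{theo}\label{inj}
Let $X$ be a compact length space with $r=\MR(X)\in(0,\infty)$. Then either some geodesic of length at most $r$ has symmetric conjugate endpoints, or $X$ contains a closed geodesic of length $2r$.
\end{theo}

\begin{proof}
Assume the first alternative fails. Let $\ell$ be the infimum of $\max\{L(\gamma),L(\sigma)\}$ over pairs of distinct geodesics with the same endpoints. Then $\ell\le r$. By Lemma~\ref{compact}, some minimizing sequence of pairs converges to a pair $\gamma,\sigma$, running from $p$ to $q$ say. Our assumption gives $\gamma\ne\sigma$. Both are minimizing, so both have length $d(p,q)=\ell>0$. Each point $x$ of the open ball $B_p(\ell)$ is reached from $p$ by a unique minimizing geodesic $g(x)$, and $g$ is continuous by Lemma~\ref{compact}.

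Suppose the loop formed by $\gamma$ and $\sigma$ is not locally minimizing at $q$. For small $\eps>0$, a minimizing segment from $\gamma(1-\eps)$ to $\sigma(1-\eps)$ is then shorter than $2\eps\ell$, so it lies in $B_p(\ell)\cap B_q(2\eps\ell)$. Its image under $g$ joins $\gamma^{1-\eps}$ to $\sigma^{1-\eps}$. Given $0<\delta<d_\Gamma(\gamma,\sigma)$, this image contains a geodesic at distance exactly $\delta$ from $\gamma$ once $\eps$ is small. Letting $\eps\to0$ along a subsequence, we find a geodesic from $p$ to $q$ at distance $\delta$ from $\gamma$. As $\delta$ is arbitrarily small, this contradicts our assumption.

The same argument applies at $p$, so the loop is a closed geodesic of length $2\ell$. Its arcs longer than $\ell$ do not minimize, and so $\ell=r$.
\end{proof}

\appendix
\section{Local Compactness is Necessary}\label{app}

\begin{example}
There is a geodesic space $X$, both locally minimizing and locally uniformly minimizing, in which a nontrivial closed geodesic contracts through loops of length less than $2\,\UC(X)$.
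\end{example}

It is classical that geodesics can be lost in infinite dimensions, as in Grossman's ellipsoid \cite{Gr}. We arrange to lose those with conjugate points. To a compact manifold we add coordinates $x_n$ which are required to tend to zero, and which cannot do so along a geodesic that travels far enough to focus. Below, $\|\cdot\|$ is the norm of $L^2[0,1]$.

\subsection{A compact space}

Let $M$ be the unit tangent bundle of $\mathbf{RP}^2$ (of curvature $1$), with the Sasaki metric rescaled so that the fibers have length $2\pi\eps\le2\pi$. It is covered by $SO(3)$ with a Berger metric, and its diameter is at most $\pi/2+\pi\eps$. Put $a(v)=\sqrt2\,|v_h|$, where $v_h$ is the horizontal part of $v\in TM$. The curvature operator has eigenvalue $1-3\eps^2/4$ on the horizontal plane and $\eps^2/4$ on the vertical planes, so
\begin{equation}\label{curv}
\langle {\rm Rm}(\mu,v)v,\mu\rangle\le\big(\tfrac12a(v)^2+\eps^2|v|^2\big)|\mu|^2 .
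\end{equation}
A fiber traversed twice is a contractible closed geodesic $c$. The loops of a fixed smooth null homotopy have lengths at most some $\ell_0$ independent of $\eps$. Set $R=3\ell_0$ and fix $\eps\le\min\{1/20,1/(4R)\}$.

For $n\ge1$ let $\eta_n=4^{-n}$, $a_n^2=(1-\eta_n)a^2$ and $w_n=\delta\eta_n^2$, where $\delta\le1/10$ is a small positive constant chosen in Lemma~\ref{convex}. For $x>0$ and $u\in\mathbf R$ define
\[
\Lambda_n(x,u,v)=\max_{0\le\theta\le1}\big[(1+\theta)u^2-a_n(v)^2\,q\big],
\qquad q=(1-\theta)x^2+\tfrac13(\theta+\theta^2).
\]
Note that $0\le q\le1$ when $x\le1$. The maximizer $\theta_n$ is unique unless $u=a=0$, where the bracket has zero differential in $(x,u,v)$ for every $\theta$. Hence $\Lambda_n$ is $C^1$, with $\partial_u\Lambda_n=2(1+\theta_n)u$ and $\partial_x\Lambda_n=-2(1-\theta_n)a_n^2x$. Apart from that degenerate case,
\begin{equation}\label{theta}
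\theta_n=0\ \text{ if } u^2+a_n^2x^2\le a_n^2/3,\qquad
\theta_n=1\ \text{ if } u^2+a_n^2x^2\ge a_n^2 .
\end{equation}
On the compact space $Y=M\times\prod_n[3\eta_n,1]$ define a Finsler norm $F$ by
\[
F^2=|v|^2+\sum w_n\Lambda_n(x_n,u_n,v),\quad\text{so that}\quad
\tfrac34|v|^2+\sum w_nu_n^2\le F^2\le|v|^2+2\sum w_nu_n^2 .
\]
Its distance $\rho$ induces the product topology and has diameter less than $0.6\pi$.

For a path $\gamma=(m,x_1,x_2,\dots)$ with $H^1$ components let $E(\gamma)=\int_0^1F^2$. The integrands $\Lambda_n+2|v|^2$ are nonnegative and convex in the velocities, so $E-\frac12\|m'\|^2$ and $E$ are lower semicontinuous under uniform convergence. As usual it follows that $(Y,\rho)$ is a geodesic space whose minimizing geodesics are exactly the minimizers of $E$. Along a geodesic of $\rho$-length $L$ we have $F=L$ and $a^2\le\frac83L^2$ almost everywhere. Semicontinuity also shows that
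\begin{equation}\label{strong}
\gamma_i\to\gamma\text{ uniformly and }\limsup E(\gamma_i)\le E(\gamma)<\infty
\quad\Longrightarrow\quad m_i\to m\text{ in }H^1,
\end{equation}
because it forces $\|m_i'\|\to\|m'\|$.

By a partition of unity, the first variation of $E$ at a geodesic is nonnegative for all variations in $Y$ with fixed endpoints. Truncating a positive function $x_n$ to $[3\eta_n,1]$ does not increase $\Lambda_n$, so the constraints exert no force. Thus a geodesic satisfies
\begin{equation}\label{EL}
P_n'=-(1-\theta_n)a_n^2x_n,\qquad\text{where } P_n=(1+\theta_n)x_n' .
\end{equation}

\subsection{The space $X$}

Give $Y$ the stronger metric
\[
d=\rho+\max\{4\rho,\ \sup_n|x_n-y_n|\},
\]
and let $X\subset Y$ be the set where $x_n\to0$. Then $(X,d)$ is complete, being bi-Lipschitz to a closed subset of $M\times c_0$.

The metrics $d$ and $\rho$ have the same geodesics and the same minimizing geodesics. Indeed, take a $\rho$-geodesic of length $L$. Wherever $|P_n|>4L$ we have $|x_n'|>2L\ge a$, so $P_n'=0$ by (\ref{theta}) and (\ref{EL}). Thus each $x_n$ is affine or $4L$-Lipschitz. On any interval where the geodesic minimizes $\rho$, it therefore minimizes $d$ with constant speed
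\begin{equation}\label{speed}
L+\max\{4L,\ \sup_n|x_n(1)-x_n(0)|\}.
\end{equation}
Conversely, equality in the triangle inequality for $d$ forces equality for $\rho$.

For an $H^1$ path $m$ in $M$, let $\kappa(m)$ be the least constant such that $\int a(m')^2\xi^2\le\kappa(m)\|\xi'\|^2$ for all $\xi\in H^1_0[0,1]$. It is continuous in the $H^1$ topology.

\begin{lemma}\label{survive}
A geodesic of $Y$ with endpoints in $X$ lies in $X$ if and only if $\kappa(m)<1$. In that case, with $L$ its $\rho$-length,
\begin{equation}\label{tail}
\max x_n\le\frac{3+4L^2}{1-\kappa(m)}\,\big(x_n(0)+x_n(1)\big).
\end{equation}
\end{lemma}

\begin{proof}
Suppose $\kappa<1$, and let $\xi$ be $x_n$ minus the affine function with the same boundary values. Testing (\ref{EL}) against $\xi$ gives
$(1-\kappa)\|\xi'\|\le(2+4L^2)(x_n(0)+x_n(1))$.
This proves (\ref{tail}), so the geodesic lies in $X$.

Now suppose it lies in $X$. Lift $m$ to $SO(3)$, where $F$ is invariant under left translations and under rotation of the fibers. By Noether's theorem the momentum $\partial F^2/\partial v$ has constant bi-invariant norm and constant vertical component. So its horizontal part has constant norm. That part is $v_h$ times a factor between $3/2$ and $2$. Hence either $a\equiv0$ and $\kappa=0$, or $a$ is bounded away from zero.

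Consider the second case. By compactness of the geodesic, $x_n\to0$ uniformly, so $P_n'\to0$ uniformly. Since $\min|P_n|\le2\max x_n$, also $x_n'\to0$ in $L^\infty$. For large $n$, (\ref{theta}) now gives $\theta_n\equiv0$, and so $x_n''=-a_n^2x_n$. The positive function $y=x_n-2\eta_n$ satisfies $-y''/y\ge a_n^2/(1-2\eta_n)$. Picone's identity $\int(\xi'^2+\xi^2y''/y)=\int y^2((\xi/y)')^2$ then yields $\kappa\le(1-2\eta_n)/(1-\eta_n)<1$.
\end{proof}

A minimizing geodesic of $Y$ has $a^2\le\frac83(0.6\pi)^2<\pi^2$, so $\kappa<1$ by Wirtinger's inequality. Therefore $X$ is a geodesic space.

\subsection{The conjugate radius of $X$}

\begin{lemma}\label{convex}
If $\delta$ is small enough, then for every geodesic $(m,x)$ in $X$ of $\rho$-length at most $R$, the path $m$ has an $H^1$ neighborhood $N$ with the following property. If $\gamma_0\ne\gamma_1$ are paths in $Y$ of finite energy, with the same endpoints and with $m_0,m_1\in N$, and $\gamma_0$ is a geodesic, then $E(\gamma_0)<E(\gamma_1)$.
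\end{lemma}

\begin{proof}
Interpolate by paths $\gamma_s$, moving along short geodesics in $M$ and linearly in each $x_n$. It suffices to show that $E(\gamma_s)$ is strictly convex. Put $v=m_s'$, $\mu=\partial_sm_s$ and $\xi_n=\partial_sx_n$. By Lemma~\ref{survive} we can choose $N$ so that $\kappa(m_s)<1$ and $\|v\|<2R$ for all $s$. The second variation formula and (\ref{curv}) give
\[
\tfrac12\partial_s^2\|v\|^2\ge\big(1-\tfrac12-4R^2\eps^2\big)\|\mu'\|^2\ge\tfrac14\|\mu'\|^2 .
\]
Let $D=|\mu'|+|v||\mu|$, and let $C$ denote constants depending only on $M$ and $R$. As $a^2$ is a smooth quadratic form, $|\partial_sa^2|\le C|v|D$ and $|\partial_s^2a^2|\le CD^2$. So for each fixed $\theta$, half the second derivative of the bracket defining $\Lambda_n$ is at least
\[
\xi_n'^2-a_n^2\xi_n^2-C\big(|v||\xi_n|D+D^2\big).
\]
This bound does not involve $\theta$, so it holds for the maximum in the sense of distributions. Its integral over $[0,1]$ is at least
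\[
\eta_n\|\xi_n'\|^2-C\|\xi_n'\|\|\mu'\|-C\|\mu'\|^2\ \ge\ \tfrac12\eta_n\|\xi_n'\|^2-C\eta_n^{-1}\|\mu'\|^2 .
\]
Choose $\delta$ so that $C\sum w_n/\eta_n\le1/8$. Summing over $n$, we find
\[
\tfrac12\partial_s^2E\ge\tfrac18\|\mu'\|^2+\tfrac12\sum w_n\eta_n\|\xi_n'\|^2>0.\qedhere
\]
\end{proof}

We can now show that $\UC(X)\ge R$. Let $\gamma$ be a geodesic in $X$ from $p$ to $q$ of $d$-length less than $R$. Suppose distinct geodesics $\gamma_i,\sigma_i$ with common endpoints converge to $\gamma$. Their energies converge to $E(\gamma)$ by (\ref{speed}). Then (\ref{strong}) and Lemma~\ref{convex} give $E(\gamma_i)<E(\sigma_i)<E(\gamma_i)$ for large $i$. So $p$ and $q$ are not symmetric conjugate along $\gamma$.

By (\ref{strong}) and Lemma~\ref{convex} again, $\gamma$ is the unique minimizer of $E$ among paths from $p$ to $q$ in some closed uniform $\rho$-ball about $\gamma$. Given $p_i\to p$ and $q_i\to q$ in $X$, let $\gamma_i$ minimize $E$ among paths from $p_i$ to $q_i$ in this ball. Attaching short segments to $\gamma$ shows that $\limsup E(\gamma_i)\le E(\gamma)$. Hence $\gamma_i\to\gamma$ uniformly for $\rho$, and the energies converge. For large $i$ the path $\gamma_i$ is interior to the ball, so it is a geodesic. By (\ref{strong}), $\kappa(m_i)\to\kappa(m)<1$. Now (\ref{tail}) shows that these $\gamma_i$ lie in $X$, and that their coordinates $x_n$ tend to zero uniformly in $i$ and $t$. So $\gamma_i\to\gamma$ uniformly for $d$, and in $d_\Gamma$ by (\ref{speed}). Thus $p$ and $q$ are not unreachable conjugate either.

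As in Section~\ref{sectgeod}, $\UC(X)>0$ implies that short geodesics near any point are minimizing and unique, so $X$ satisfies both minimizing conditions. Finally, fix $x=(3\eta_n)$. We have $F^2\ge|v|^2-(\sum w_n)a(v)^2$, with equality along $c\times\{x\}$. The right side is a Berger metric up to scale, for which the fibers are again geodesics. So $c\times\{x\}$ is a closed geodesic in $X$. On $M\times\{x\}$ we have $d\le5d_M$, so it contracts through loops of length at most $5\ell_0<2R\le2\,\UC(X)$. This completes the example.

\begin{thebibliography}{MS}

\bibitem[AM]{AM} U.~Abresch and W.~T.~Meyer, {\em Injectivity radius estimates and sphere theorems}, in Comparison Geometry, MSRI Publ.\ 30 (1997), 1--47.

\bibitem[AB]{AB} S.~Alexander and R.~Bishop, {\em The Hadamard--Cartan theorem in locally convex metric spaces}, Enseign.\ Math.\ 36 (1990), 309--320.

\bibitem[BH]{BH} M.~Bridson and A.~Haefliger, {\em Metric Spaces of Non-Positive Curvature}, Springer, 1999.

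\bibitem[CG]{CG} J.~Cheeger and D.~Gromoll, {\em On the lower bound for the injectivity radius of $1/4$-pinched Riemannian manifolds}, J.\ Differential Geom.\ 15 (1980), 437--442.

\bibitem[Gr]{Gr} N.~Grossman, {\em Hilbert manifolds without epiconjugate points}, Proc.\ Amer.\ Math.\ Soc.\ 16 (1965), 1365--1371.

\bibitem[MS]{MS} E.~M\"ader-Baumdicker and J.~Seidel, {\em The injectivity radius of souls of Alexandrov spaces}, arXiv:2310.03369.

\bibitem[SS]{SS} K.~Shankar and C.~Sormani, {\em Conjugate points in length spaces}, Adv.\ Math.\ 220 (2009), 791--830; arXiv:0709.2331. Statements are cited from the arXiv version.

\end{thebibliography}

\end{document}
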